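\documentclass[reqno]{amsart}
\usepackage{fullpage,parskip,amssymb,amsmath,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\mbi}{\mathbf i}
\newcommand{\mbj}{\mathbf j}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\mfn}{\mathfrak n}
\newcommand{\mfb}{\mathfrak b}
\newcommand{\msD}{\mathscr D}
\newcommand{\msS}{\mathscr S}
\newcommand{\wt}{\widetilde}
\newcommand{\bsum}{\mathop{\boxplus}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Imm}{Im}

\title{Which Cartan data admit a totally positive quantum Borel group?}
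\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Commer, Janssens and Malfait integrated the Borel part of a split real quantized enveloping algebra of classical type to a locally compact quantum group with positive generators. We determine all real Cartan data and all parameters $\hbar$ for which such an integration exists, subject to two regularity conditions which their construction always satisfies. Up to modular duality, the connected solutions are the finite Dynkin types, at every $\hbar$, and the non-crystallographic types $H_2,H_3,H_4,I_2(8),I_2(12)$, at isolated quadratic irrational parameters. In particular, no affine or indefinite Kac--Moody type occurs.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Cartan datum} is a finite set $I$ with a real symmetric matrix $(\langle i,j\rangle)_{i,j\in I}$ whose diagonal is positive. No integrality is assumed. Let $\hbar\in\R^\times$ and $\hbar_i=|\hbar|\langle i,i\rangle/2$. By a \emph{positive quantum Borel group} for $(I,\hbar)$ we mean a locally compact quantum group $(M,\Delta)$ \cite{KV00,KV03} whose von Neumann algebra is generated by positive operators $E_i,K_i$, such that the $K_i$ commute strongly and
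\begin{equation}\label{EqBorel}
K_i^{\ii t}E_jK_i^{-\ii t}=e^{\pi\hbar t\langle i,j\rangle}E_j,\qquad \Delta(K_i)=K_i\otimes K_i,\qquad \Delta(E_i)=E_i\otimes1\boxplus K_i\otimes E_i .
\end{equation}
Here $\boxplus$ is the form sum. We consider two regularity conditions.
\begin{enumerate}
\item[(R)] For each $i$ there is a faithful normal unital $*$-homomorphism $\Delta_i:M\to M\bar\otimes M$ with
\[
\Delta_i(K_j)=K_j\otimes K_j\quad(j\in I),\qquad \Delta_i(E_i)=\Delta(E_i),\qquad \Delta_i(E_j)=K_j\otimes E_j\quad(j\neq i).
\]
\item[(D)] In some faithful normal representation of $M$, the operators $E_i$ and $E_i^{1/\hbar_i}$, $i\in I$, have a common invariant dense domain.
\end{enumerate}
Condition (R) says that one can translate along each simple root subgroup. Algebraically $\Delta_i=(p_i\otimes\id)\Delta$, where $p_i$ is the Hopf algebra projection killing the $E_j$ with $j\neq i$. Condition (D) says that the generators of the modular double \cite{Fad00} act on a dense subspace.

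\emph{Modular duality at} $k\in I$ divides the $k$-th row and the $k$-th column of the matrix by $\hbar_k$. It inverts $\hbar_k$, and corresponds to replacing $E_k,K_k$ by their $1/\hbar_k$-th powers.

\begin{maintheorem}\label{TheoA}
A positive quantum Borel group satisfying \textup{(R)} and \textup{(D)} exists for $(I,\hbar)$ if and only if, after modular duality at some vertices, every connected component of $I$ is of one of the following two kinds.
\begin{enumerate}
\item Its Cartan matrix is of type $A_n,B_n,C_n,D_n,E_6,E_7,E_8,F_4$ or $G_2$. There is no condition on $\hbar$.
\item One has $|\hbar|\langle i,j\rangle=-2\sqrt{\hbar_i\hbar_j}\cos(\pi/m_{ij})$, where the Coxeter matrix $(m_{ij})$ and the $\hbar_i$ are as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
H_2,\ H_3,\ H_4& I_2(8)& I_2(12)\\ \hline
\text{all }\hbar_i=\frac{1+\sqrt5}{2}& (\hbar_1,\hbar_2)=(\sqrt2,\,1+\sqrt2)& (\hbar_1,\hbar_2)=(\frac{1+\sqrt3}{2},\,1+\sqrt3)
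\end{array}
\]
\end{enumerate}
In every Dynkin type, if $q=e^{-\pi\ii\hbar}$ is not a root of unity, the generators of the quantum group constructed below define a faithful representation of $U_q(\mfb)$ on a dense subspace.
\end{maintheorem}

For Kac--Moody data, (D) is not needed, and (R) can be replaced by the usual C$^*$-algebraic meaning of the word `generated'.

\begin{maintheorem}\label{TheoB}
Suppose that $\langle i,j\rangle\le0$ for $i\neq j$ and that the matrix is not positive definite, as happens for every symmetrizable Kac--Moody algebra of affine or indefinite type. Then, for any $\hbar$, no positive quantum Borel group satisfies \textup{(R)}. Nor is there one whose reduced C$^*$-algebra is generated by the $E_i,K_i^{\pm1}$ in the sense of Woronowicz \cite{Wor95}.
\end{maintheorem}

We do not know whether (R) and (D) can be dropped from the `only if' part of Theorem \ref{TheoA}.

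\subsection*{Positive quantum groups}

The rank one example is the positive quantum $ax+b$-group \cite{WZ02,Ip13}. Type $A$ is due to De Commer, Schrader, Shapiro and Voigt \cite{DCSSV25}, and the classical types are the main theorem of De Commer, Janssens and Malfait \cite{DJM26}. Ip and Tan \cite{IT26} have since used the same analytic framework to prove strong irreducibility of the positive representations in type $A$.

It is shown in \cite{DJM26} that a word over any Cartan datum gives a locally compact quantum group as soon as it is \emph{integrable} and \emph{fully exchangeable}. All our Haar weights come from that theorem, and the formulas of \cite[Section 8]{DJM26} describe them. The two properties are verified there type by type. The first three problems of \cite[Section 10]{DJM26} concern full exchangeability in type $G_2$, integrability in the exceptional types, and the range of validity of the two properties, in particular outside Lie type.

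\subsection*{New results and their relation to earlier work}

\begin{itemize}
\item The main new point is the necessity in Theorems \ref{TheoA} and \ref{TheoB}, which concerns abstract quantum groups and not only those built from words. An asymptotic expansion forces an arithmetic condition, a virial argument excludes indefinite forms, and the Haar weights exclude degenerate ones. There is an algebraic analogue in the characterizations of finite type by finite growth \cite{Ros98,AS04}, which we do not use.
\item We find all words that are both integrable and fully exchangeable, over every Cartan datum. This settles the first two problems above, and the third as far as the two properties are taken together.
\item Existence is proved uniformly, by moving the first letter of a word to its end. This operation is a quantum form of the geometric Pitman transform \cite{BBO09,Chh14}. In Lie type it is closely related to the reflections of \cite{GS19,SW21} and to the realization of Lusztig's symmetries in \cite{Ip15}. The cluster transformations behind the braid moves in Lie type, including $G_2$, are discussed in \cite{Ip18}. We need no explicit mutation sequence.
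\item The five exceptional solutions reflect the known foldings of $A_4,D_6,E_8,B_4,F_4$ onto non-crystallographic root systems (see \cite{LZ18} for such foldings). The two vertices over $i$ correspond to $E_i$ and $E_i^{1/\hbar_i}$. This observation is not used in the proofs.
\end{itemize}

\subsection*{Outline of the paper}

The \emph{first section} states a more precise form of Theorem \ref{TheoA}, and the \emph{second section} collects tools. The \emph{third section} solves the arithmetic condition. The \emph{fourth} and \emph{fifth sections} prove integrability and full exchangeability. The \emph{sixth section} proves the converse and Theorem \ref{TheoB}, and the \emph{seventh section} lists what remains open. An \emph{appendix} proves a lemma on cores.

\subsection*{Preliminaries and conventions}

We have $0\in\N$. A \emph{positive operator} is self-adjoint, non-negative and injective. We write $\{A,B\}=h$, and say that $A,B$ \emph{skew-commute}, if $A^{\ii t}BA^{-\ii t}=e^{2\pi ht}B$ for all real $t$. Then $A\star B$ is defined by $(A\star B)^{\ii t}=e^{-\pi\ii ht^2}A^{\ii t}B^{\ii t}$. The bracket is skew-symmetric and additive for $\star$. If $\{A,B\}=\{A,C\}$, then $A\star(B\boxplus C)=A\star B\boxplus A\star C$ \cite[Lemma 2.3]{DJM26}. A form sum acts as the ordinary sum on the intersection of the domains.

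A \emph{monomial} in a finite family $\Xb$ of pairwise skew-commuting operators is a $\star$-product of real powers of its members. The intersection $\msD(\Xb)$ of the domains of all monomials is dense and invariant under them. On it, monomials satisfy $AB=e^{-2\pi\ii\{A,B\}}BA$, and $AB$ equals $A\star B$ up to a phase.

The \emph{quantum torus} on generators with prescribed brackets is the corresponding twisted group von Neumann algebra of $\R^n$ \cite[Section 3]{DJM26}. Monomials with linearly independent exponents generate a quantum torus inside it. Adjoining one generator amounts to a crossed product by $\R$. If $P\subseteq Q$ is an invariant von Neumann subalgebra for an action of $\R$ and $\R\ltimes P=\R\ltimes Q$, then $P=Q$, as one sees by applying slice maps.

\section{Statement of the main theorem}

Passing to opposite algebras changes the sign of $\hbar$, so we assume $\hbar>0$ from now on. Let $\mfh$ be the real vector space with basis $(\alpha_i)_{i\in I}$, and put
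\[
(\alpha_i,\alpha_j)=\hbar\langle i,j\rangle,\qquad \alpha_i^\vee=\alpha_i/\hbar_i,\qquad a_{ij}=(\alpha_i^\vee,\alpha_j),\qquad s_i\alpha_j=\alpha_j-a_{ij}\alpha_i .
\]
Thus $(\alpha_i,\alpha_i)=2\hbar_i$, and modular duality at $k$ replaces $\alpha_k$ by $\alpha_k^\vee$.

\begin{Def}
The pair $(I,\hbar)$ is \emph{admissible} if the form is positive definite and
\begin{equation}\label{EqArith}
-(\alpha_i,\alpha_j),\ -(\alpha_i,\alpha_j^\vee)\ \in\ \N+\N\hbar_i\qquad\text{for all }i\neq j .
\end{equation}
\end{Def}

Admissibility is invariant under modular duality.

A \emph{Feigin family} of type $\mbi=(i_1,\dots,i_N)\in I^N$ is a family $\Xb=(X_1,\dots,X_N)$ of positive operators with
\[
\{X_b,X_a\}=\tfrac12(\alpha_{i_a},\alpha_{i_b}),\qquad a<b .
\]
Its \emph{simple root operators} are $E_j(\Xb)=\bsum_{i_a=j}X_a$, an empty sum being $0$. Let $L(\mfn(\mbi))$ be the quantum torus on such generators. We write $E_j(\mbi)$ for their simple root operators, and $L(N(\mbi))$ for the subalgebra generated by the $E_j(\mbi)$.

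The dual $\mfh'$ acts on both algebras by $\gamma_\omega(X_a)=e^{\omega(\alpha_{i_a})}X_a$. An affiliated operator $A$ has \emph{degree} $\beta\in\mfh$ if $\gamma_\omega(A)=e^{\omega(\beta)}A$ for all $\omega$. Finally, $L(B(\mbi))=\mfh\ltimes L(N(\mbi))$ is obtained by adjoining commuting $K_j$ with $\{K_j,E_k\}=(\alpha_j,\alpha_k)/2$.

\begin{Def}[{\cite[Section 1]{DJM26}}]
The word $\mbi$ is \emph{integrable} if $L(N(\mbi))=L(\mfn(\mbi))$. Words $\mbi,\mbj$ are \emph{equivalent} if some $\mfh'$-equivariant isomorphism $L(\mfn(\mbi))\to L(\mfn(\mbj))$ sends every $E_k(\mbi)$ to $E_k(\mbj)$. A word is \emph{fully exchangeable} if every $k\in I$ is the first letter of a word equivalent to it.
\end{Def}

\begin{Theorem}[{\cite[Theorem 1.12]{DJM26}}]\label{TheoDJM}
Let $\mbi$ be an integrable and fully exchangeable word over any Cartan datum. Then \eqref{EqBorel} defines a coproduct on $L(B(\mbi))$ which makes it a locally compact quantum group.
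\end{Theorem}

\begin{Theorem}\label{TheoMain}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is a positive quantum Borel group for $(I,\hbar)$ satisfying \textup{(R)} and \textup{(D)}.
\item[(b)] There is an integrable and fully exchangeable word.
\item[(c)] The pair $(I,\hbar)$ is admissible.
\item[(d)] The pair $(I,\hbar)$ is as described in Theorem \ref{TheoA}.
\end{enumerate}
In this case the $s_i$ are the simple reflections of a finite Coxeter group. The words in \textup{(b)} are exactly the reduced words of its longest element $w_0$, and these are all equivalent.
\end{Theorem}

We prove (b)$\Rightarrow$(a) in Proposition \ref{PropRD}, (c)$\Leftrightarrow$(d) in Proposition \ref{PropList}, (c)$\Rightarrow$(b) and the last assertion in Theorem \ref{TheoExch}, and (a)$\Rightarrow$(c) in Section \ref{SecObs}.

Theorem \ref{TheoA} follows. Its last sentence is the injectivity of the Feigin homomorphism for $w_0$ \cite{Jos95}, applied as at the end of \cite[Section 1]{DJM26}, where the argument is given for every Lie type.

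\section{Skew-commuting operators}

\subsection{The quantum exponential function}

For $h>0$, the quantum exponential function \cite{Wor00} is
\[
F_h(e^z)=\exp\Big(-\frac14\int_{\R+\ii0}\frac{e^{-\ii yz}}{\sinh(\pi y)\sinh(\pi hy)}\frac{dy}{y}\Big),\qquad F_h(0)=1 .
\]
It has modulus one on $[0,\infty)$, is jointly continuous in $h$ and its argument, and satisfies $F_h(r)=F_{1/h}(r^{1/h})$. If $\{A,B\}=h$, then \cite[Section 2]{DJM26}
\begin{gather}
F_h(A\boxplus B)=F_h(A)F_h(B),\label{EqExp}\\
F_h(A)^*BF_h(A)=B\boxplus A\star B,\qquad F_h(B)AF_h(B)^*=A\boxplus A\star B,\label{EqConj}\\
A\boxplus B=F_h(A\star B^{-1})^*BF_h(A\star B^{-1})=F_h(A^{-1}\star B)AF_h(A^{-1}\star B)^*.\label{EqSum}
\end{gather}
Taking $1/h$-th powers in \eqref{EqSum} gives
\begin{equation}\label{EqDual}
(A\boxplus B)^{1/h}=A^{1/h}\boxplus B^{1/h}.
\end{equation}
So replacing the $X_a$ with $i_a=k$ by $X_a^{1/\hbar_k}$ gives a Feigin family for the dual datum, with $E_k$ replaced by $E_k^{1/\hbar_k}$. Hence integrability and equivalence of words are invariant under modular duality.

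Moving the contour upwards across the poles on $\ii\N\cup\ii\N/h$ and exponentiating gives the expansion of $F_h$ at $0$. Namely, there are polynomials $p_\lambda$, with $p_0=1$, such that for every positive $L\notin\N+\N/h$
\begin{equation}\label{EqAsymp}
\Big|F_h(r)-\sum_{\lambda\in\N+\N/h,\ \lambda<L}r^\lambda p_\lambda(\log r)\Big|\le C_L\,r^L,\qquad r>0 .
\end{equation}

For positive operators, $A_\epsilon\to A$ means that $A_\epsilon^{\ii t}\to A^{\ii t}$ strongly for all $t$ as $\epsilon\to0$. The convergence is then locally uniform in $t$, and $f(A_\epsilon)\to f(A)$ strongly for bounded continuous $f$ on $(0,\infty)$.

\begin{Lem}\label{LemLimit}
Let $A_\epsilon\to A$, $B_\epsilon\to B$ and $\{A_\epsilon,B_\epsilon\}\to h$. Then $A_\epsilon\star B_\epsilon\to A\star B$. If $h\neq0$, then also $A_\epsilon\boxplus B_\epsilon\to A\boxplus B$, and $A_\epsilon\boxplus\epsilon^\kappa B_\epsilon\to A$ for $\kappa>0$.
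\end{Lem}
\begin{proof}
The first claim follows from the definition of $\star$. For the others, use \eqref{EqSum} to write the form sum as a conjugate of $A_\epsilon$, and use the continuity of $F$ and $F_{|h|}(0)=1$.
\end{proof}

The next lemma is essentially known; see \cite{DCSSV25,IT26}. A proof is included in Appendix \ref{SecApp}.

\begin{Lem}\label{LemCore}
Let $B_1,\dots,B_n$ be monomials in $\Xb$ with $\{B_b,B_a\}=h\in(0,1)$ for $a<b$. Then $\msD(\Xb)$ is a core for $B_1\boxplus\dots\boxplus B_n$.
\end{Lem}

\subsection{Absorbing a letter}

Write $\mbi\sim\mbj$ if there is an isomorphism $L(N(\mbi))\to L(N(\mbj))$ matching the simple root operators. Such an isomorphism is equivariant, so for integrable words $\sim$ is the same as equivalence.

Adding a letter $k$ at either end of a word adjoins a generator $S$ which implements a one-parameter subgroup of $\gamma$, and replaces $E_k$ by $S\boxplus E_k$. Equivariant isomorphisms extend to crossed products, so both $\sim$ and equivalence are compatible with concatenation. Reversing a word gives the opposite algebra, so they are compatible with reversal as well.

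\begin{Def}\label{DefSplit}
Let $(E_j)$ be a family of positive operators. A \emph{splitting at} $k$ is a decomposition $E_k=X\boxplus Y$ with
\[
\{Y,X\}=\hbar_k,\qquad \{E_j,X\}=\tfrac12(\alpha_j,\alpha_k)\quad(j\neq k).
\]
\end{Def}

\begin{Lem}\label{LemAbsorb}
Suppose the non-zero $E_j(\mbi)$ have a splitting at $k$ with $X,Y$ affiliated with $L(\mfn(\mbi))$ and of degree $\alpha_k$. We allow $Y$ to be absent. Then $(k,\mbi)\sim\mbi$. In particular this holds for $k=i_1$.
\end{Lem}
\begin{proof}
The new generator $S$ satisfies $\{A,S\}=(\beta,\alpha_k)/2$ for $A$ of degree $\beta$. So $C=S\star X^{-1}$ commutes with $Y$ and with the $E_j$ for $j\ne k$, and $\{X,C\}=\hbar_k$. By \eqref{EqConj}, conjugation by $F_{\hbar_k}(C)$ fixes these $E_j$ and sends $E_k$ to $S\boxplus E_k$. For $k=i_1$ take $X=X_1$.
\end{proof}

\begin{Prop}\label{PropRD}
The quantum group $M=L(B(\mbi))$ of Theorem \ref{TheoDJM} satisfies \textup{(R)} and \textup{(D)}.
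\end{Prop}
\begin{proof}
By \eqref{EqDual}, $E_k$ and $E_k^{1/\hbar_k}$ are form sums of monomials, so $\msD(\Xb)$ is a domain as in (D).

Full exchangeability and Lemma \ref{LemAbsorb} give $\mbi\sim(k,\mbi)$, hence $M\cong L(B(k,\mbi))$. The embedding of quantum tori
\[
K_j\mapsto K_j\otimes K_j,\qquad S\mapsto S\otimes1,\qquad X_a\mapsto K_{i_a}\otimes X_a
\]
maps $L(B(k,\mbi))$ into $L(B(k))\bar\otimes M$. Since $E_k$ has Lebesgue spectral type, $S\mapsto E_k$ and $K_j\mapsto K_j$ define an embedding $L(B(k))\subseteq M$. The composite is $\Delta_k$.
\end{proof}

\section{Admissible Cartan data}

\begin{Lem}\label{LemRankTwo}
Let $I=\{1,2\}$, $x=\hbar_1$, $y=\hbar_2$ and $c=-(\alpha_1,\alpha_2)\neq0$, and assume $1\le x\le y$. The datum is admissible exactly in the following cases:
\begin{enumerate}
\item[(i)] $c=y=nx$ with $n\in\{1,2,3\}$;
\item[(ii)] $c=xy=n\in\{2,3\}$ with $x>1$;
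\item[(iii)] $c=xy$, and $(x,y)$ is $(\frac{1+\sqrt5}2,\frac{1+\sqrt5}2)$, $(\sqrt2,1+\sqrt2)$ or $(\frac{1+\sqrt3}2,1+\sqrt3)$.
\end{enumerate}
One has $c^2=4xy\cos^2(\pi/m)$, where $m=3,4,6$ for $n=1,2,3$, and $m=5,8,12$ in the three cases of \textup{(iii)}.
\end{Lem}
\begin{proof}
Admissibility means that $c^2<4xy$, that $c,c/y\in\N+\N x$ and that $c,c/x\in\N+\N y$. It gives $0<c/y<2$, so either $c/y=1$, or $c/y=x\in(1,2)$.

Let $c=y$. Then $y/x$ lies in $\N+\N y$ and is at most $y$. So it is an integer, or else $x=1$, in which case $y=c$ is again an integer. As $y/x<4$, we are in case (i).

Let $c=xy$ with $1<x<2$. Then $c<4$, and if $c$ is an integer we are in case (ii). Assume it is not. Since $y<c<2y$, we have $c=y+l$ with $l\ge1$ an integer. As $l\le c-\sqrt c<2$, we get $c=y+1=x/(x-1)$. Write also $c=k_1x+k_0$ with $k_0,k_1\in\N$. Here $k_1\geq1$, and $k_0\ge1$ because $y$ is not an integer. From $c<4$ we get $(k_1,k_0)\in\{(1,1),(1,2),(2,1)\}$. Solving $(k_1x+k_0)(x-1)=x$ gives the three cases of (iii).

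The converse and the values of $m$ are checked by substitution.
\end{proof}

\begin{Prop}\label{PropList}
Conditions \textup{(c)} and \textup{(d)} of Theorem \ref{TheoMain} are equivalent. They imply that the $\alpha_i$ are positive multiples of the simple roots of a finite Coxeter group.
\end{Prop}
\begin{proof}
Assume (c), and arrange by duality that all $\hbar_i\ge1$. By Lemma \ref{LemRankTwo}, the normalized $\alpha_i$ have the positive definite Gram matrix $(-\cos(\pi/m_{ij}))$. So they are the simple roots of a finite Coxeter group. Each component of its graph is a tree with at most one label larger than $3$ \cite[Chapter 2]{Hum90}, and $\hbar_i$ is constant along edges with label $3$.

If all edges of a component are of kind (i), it is of Dynkin type. If one edge is of kind (ii), it becomes of Dynkin type upon dualizing all vertices on one side of that edge. If one edge is of kind (iii), the component is one of those in the table.

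Conversely, \eqref{EqArith} involves two vertices at a time, so (d) implies (c) by Lemma \ref{LemRankTwo} and the integrality of Cartan matrices of Dynkin type.
\end{proof}

\section{Integrability}

In this section the Cartan datum is arbitrary. For a word $\mbi$ of length $N$, put
\[
w_r=s_{i_1}\cdots s_{i_r},\qquad \beta_r=w_{r-1}\alpha_{i_r}.
\]

\begin{Theorem}\label{TheoInt}
If some $\omega\in\mfh'$ is strictly positive on $\beta_1,\dots,\beta_N$, then $\mbi$ is integrable. In particular, every reduced word over an admissible datum is integrable.
\end{Theorem}

\subsection{Rotation}

Let $(S,X_1,\dots,X_N)$ be a Feigin family of type $(i,\mbi)$. Put $h=\hbar_i$, $E_j=E_j(X_1,\dots,X_N)$ and $u=F_h(E_i\star S^{-1})$, with $u=1$ if $E_i=0$. The \emph{rotation} of this family is
\begin{equation}\label{EqRot}
X_a'=u^*(X_a\star S^{-a_{i,i_a}})u\quad(1\le a\le N),\qquad X'_{N+1}=u^*S^{-1}u .
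\end{equation}
By bilinearity of the bracket, $\Xb'$ is a Feigin family of type $(\mbi,i)$. It generates the same von Neumann algebra as $(S,\Xb)$, because $u$ belongs to that algebra. If the members of $(S,\Xb)$ with letter $j$ have degree $w\alpha_j$ for all $j$, then those of $\Xb'$ have degree $ws_i\alpha_j$. From \eqref{EqConj} and distributivity,
\begin{equation}\label{EqRotE}
u^*Su=S\boxplus E_i,\qquad E_i(\Xb')=S^{-1},\qquad E_j(\Xb')=u^*(E_j\star S^{-a_{ij}})u\quad(j\neq i).
\end{equation}
For $i_b=i$ put $C_b=X_b\star S^{-1}$. Then $\{C_b,C_{b'}\}=h$ for $b>b'$, so by \eqref{EqExp}
\begin{equation}\label{EqFactor}
u=\prod_{i_b=i}F_h(C_b),\qquad\text{with $b$ decreasing from left to right.}
\end{equation}

\begin{Lem}\label{LemLocal}
Let $T_a$ be the form sum of $S$ and the $X_b$ with $b<a$ and $i_b=i$. Then $X'_{N+1}=T_{N+1}^{-1}$, and for $a\le N$
\[
X_a'=X_a\star T_a^{-a_{i,i_a}}\quad\text{if }i_a\ne i,\qquad (X_a')^{-1}=T_a\boxplus T_a^2\star X_a^{-1}\quad\text{if }i_a=i .
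\]
\end{Lem}
\begin{proof}
The first formula is contained in \eqref{EqRotE}. The factors of \eqref{EqFactor} with $b>a$ commute with $X_a\star S^{-a_{i,i_a}}$. If $i_a=i$, then \eqref{EqConj} gives $F_h(C_a)^*(S^2\star X_a^{-1})F_h(C_a)=S\boxplus S^2\star X_a^{-1}$. Finally, the product $v$ of the factors with $b<a$ commutes with $X_a$, and $v^*Sv=T_a$.
\end{proof}

\subsection{Approximating iterated rotations}

Fix $\mbi$ as in Theorem \ref{TheoInt}, and put $i_{N+r}=i_r$. Let $\Xb^{(0)}$ be the generators of $L(\mfn(\mbi))$. For $1\le r\le N$, let
\[
\Xb^{(r)}=(X^{(r)}_{r+1},\dots,X^{(r)}_{N+r})
\]
be the rotation of $\Xb^{(r-1)}$, whose first member $X_r^{(r-1)}$ plays the role of $S$. Each of these families generates $L(\mfn(\mbi))$, and $X_a^{(r)}$ has letter $i_a$ and degree $w_r\alpha_{i_a}$.

Rotation uses the first member of a family, which we cannot yet express through the simple root operators. We therefore put a small auxiliary operator in front and rotate that one instead. Adjoin to the quantum torus generators $S_1,\dots,S_N$, with $S_r$ of degree $\beta_r$ and
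\[
\{X_a,S_r\}=\tfrac12(\alpha_{i_a},\beta_r),\qquad \{S_l,S_r\}=\tfrac12(\beta_l,\beta_r)\quad(l<r).
\]
Let $Q_r$ be generated by the $X_a$ and $S_1,\dots,S_r$. Then $\{A,S_r\}=(\beta,\beta_r)/2$ whenever $A$ is affiliated with $Q_{r-1}$ and has degree $\beta$. Given $\epsilon>0$ and $\sigma\in\R^N$, put $\Yb^{(0)}=\Xb^{(0)}$ and
\[
\Yb^{(r)}=(Y_1^{(r)},\dots,Y^{(r)}_{N+r})=\text{the rotation of }(\epsilon^{\sigma_r}S_r,\Yb^{(r-1)}),
\]
where $S_r$ carries the letter $i_r$. This makes sense: by induction $Y_a^{(r-1)}$ is affiliated with $Q_{r-1}$ and has degree $w_{r-1}\alpha_{i_a}$, so its bracket with $S_r$ is $(\alpha_{i_a},\alpha_{i_r})/2$.

We choose $\sigma$ in the open set given by
\begin{equation}\label{EqCone}
\sigma_r>0\ \text{ for all }r,\qquad \sigma_a+\sigma_r+\sum_{a<l<r}a_{i_l,i_a}\sigma_l<0\ \text{ whenever }a<r\le N\text{ and }i_a=i_r .
\end{equation}
These are the strict forms of the inequalities defining Lusztig's cone \cite{Lus93}. The set is not empty. Indeed, summing $w_l\alpha_{i_a}=w_{l-1}\alpha_{i_a}-a_{i_l,i_a}\beta_l$ over $a<l<r$ gives $\beta_a+\beta_r+\sum_{a<l<r}a_{i_l,i_a}\beta_l=0$. So we may take $\sigma_l=\omega(\beta_l)-\eta L^l$, with first $L$ large and then $\eta>0$ small.

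\begin{Lem}\label{LemApprox}
As $\epsilon\to0$, we have $Y_a^{(r)}\to X_a^{(r)}$ for $a>r$, and $E_{i_r}(\Yb^{(r-1)})\to E_{i_r}(\Xb^{(r-1)})$.
\end{Lem}
\begin{proof}
Say that $A_\epsilon$ has \emph{order} $\kappa$ if $\epsilon^{-\kappa}A_\epsilon$ converges to a positive operator. We prove the first claim by induction on $r$, together with the claim that for $a\le r$ the operator $Y_a^{(r)}$ has order
\[
\kappa(a,r)=-\sigma_a-\sum_{a<l\le r}a_{i_l,i_a}\sigma_l .
\]
Apply Lemmas \ref{LemLocal} and \ref{LemLimit} to the $r$-th step. If $b<r$ and $i_b=i_r$, then \eqref{EqCone} says that $\kappa(b,r-1)>\sigma_r>0$. This already gives the claim on $E_{i_r}$. It also shows that $T_a$ has order $\sigma_r$ for $a\le r$.

For $a>r$, the operator $T_a$ tends to the form sum of the $X_b^{(r-1)}$ with $r\le b<a$ and $i_b=i_r$. This is the operator $T_a$ for the rotation of $\Xb^{(r-1)}$, so $Y_a^{(r)}\to X_a^{(r)}$.

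If $a<r$ and $i_a\ne i_r$, then $Y_a^{(r)}$ has order $\kappa(a,r-1)-a_{i_r,i_a}\sigma_r=\kappa(a,r)$. If $a<r$ and $i_a=i_r$, the two summands of $(Y^{(r)}_a)^{-1}$ have orders $\sigma_r$ and $2\sigma_r-\kappa(a,r-1)<\sigma_r$. The second one dominates, which again gives $\kappa(a,r)$. If $a=r$, their orders are $\sigma_r$ and $2\sigma_r$, so $Y_r^{(r)}$ has order $-\sigma_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoInt}]
Let $P_r\subseteq Q_r$ be generated by $L(N(\mbi))$ and $S_1,\dots,S_r$. We claim that the operators
\[
E_j(Y_1^{(r)},\dots,Y_N^{(r)})\quad(j\in I),\qquad Y^{(r)}_{N+1},\dots,Y^{(r)}_{N+r}
\]
are affiliated with $P_r$. If this holds for $r-1$, then $E_{i_r}(\Yb^{(r-1)})$, being a form sum of such operators, is affiliated with $P_{r-1}$. So the unitary $u$ of the $r$-th step lies in $P_r$, and the claim for $r$ follows from \eqref{EqRot} and distributivity.

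By Lemma \ref{LemApprox}, all members of $\Xb^{(N)}$ are affiliated with $P_N$. They generate $Q_0$, so $P_N=Q_N$. Since $P_r=\R\ltimes P_{r-1}$ and $Q_r=\R\ltimes Q_{r-1}$, descending induction gives $P_0=Q_0$.

For a reduced word over an admissible datum, the $\beta_r$ are non-negative combinations of the $\alpha_i$, so we can take $\omega(\alpha_i)=1$.
\end{proof}

\section{Full exchangeability}

\begin{Theorem}\label{TheoExch}
Let $(I,\hbar)$ be admissible. Reduced words of the same group element are equivalent. A word is integrable if and only if it is reduced, and a reduced word is fully exchangeable if and only if it represents $w_0$.
\end{Theorem}

\subsection{Rotation is polynomial}

In this subsection $I=\{1,2\}$, the datum is admissible, and $\hbar_1,\hbar_2$ are irrational and smaller than $1$. For an operator $A$ attached to the letter $k$, write $\wt A=A^{1/\hbar_k}$.

\begin{Lem}\label{LemPoly}
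Let $\{i,j\}=I$. There are non-commutative polynomials $p,\wt p$, depending only on $i$ and the datum, with the following property. In the setting of \eqref{EqRot}, assume $E_j\neq0$, and put $G=S\boxplus E_i$ and $E_j'=E_j(\Xb')$. Let $\msS$ be any common invariant domain of $G,\wt G,E_j,\wt E_j$. Then $\msS$ lies in the domains of $E_j'$ and $\wt E_j'$, and
\[
E_j'=p(G,\wt G,E_j),\qquad \wt E_j'=\wt p(G,\wt G,\wt E_j)\qquad\text{on }\msS .
\]
Both identities are homogeneous for the degree.
\end{Lem}
\begin{proof}
Write $c=-(\alpha_i,\alpha_j)=k_1h+k_0$ with $k_0,k_1\in\N$. If $c=0$, then $E_j'=E_j$, so assume $c>0$. Put $\msD=\msD(S,\Xb)$.

Let $i_a=j$. We have $\{X_a,C_b\}=0$ for $b<a$ and $\{X_a,C_b\}=c$ for $b>a$. By \eqref{EqFactor}, $uX_au^*=F_h(C)X_aF_h(C)^*$ with $C=\bsum_{b>a}C_b$. Using \eqref{EqConj} for $F_h(C)=F_{1/h}(C^{1/h})$, we get
\[
uX_a^{h/c}u^*=X_a^{h/c}\boxplus X_a^{h/c}\star C,\qquad uX_a^{1/c}u^*=X_a^{1/c}\boxplus X_a^{1/c}\star C^{1/h}.
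\]
By \eqref{EqDual}, both are form sums of monomials, so they preserve $\msD$. On $\msD$, the $k_1$-th power of the first times the $k_0$-th power of the second is $uX_au^*$. Expanding and summing over $a$ gives
\[
uE_ju^*=\sum_{k=0}^{k_1}\sum_{l=0}^{k_0}M_{kl}\qquad\text{on }\msD .
\]
Here $M_{00}=E_j$, and $M_{kl}$ is a linear combination of monomials whose bracket with $S$ is $-c/2+kh+l$. Hence
\[
S^{-1}M_{kl}S=e^{\pi\ii c}e^{-2\pi\ii kh}M_{kl},\qquad \wt S^{-1}M_{kl}\wt S=e^{\pi\ii c/h}e^{-2\pi\ii l/h}M_{kl}.
\]
As $h$ is irrational, Lagrange interpolation expresses $M_{00}$ as a linear combination of the operators $S^{-k}\wt S^{-l}(uE_ju^*)S^k\wt S^l$ with $0\le k\le k_1$ and $0\le l\le k_0$.

Up to a phase, $uE_j'u^*=E_j\star S^{c/h}$ equals $S^{k_1}\wt S^{k_0}M_{00}$ on $\msD$, and this clears the negative powers. Since $u^*Su=G$, we obtain
\[
E_j'=p_0(G,\wt G,E_j)\qquad\text{on }u^*\msD .
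\]
Every term of $p_0$ contains $G$, $\wt G$ and $E_j$ exactly $k_1$, $k_0$ and $1$ times, so the identity is homogeneous. These three operators preserve $u^*\msD$.

Let $p$ be the formal adjoint of $p_0$. For $\eta\in u^*\msD$ and $\xi\in\msS$ we have $\langle E_j'\eta,\xi\rangle=\langle\eta,p(G,\wt G,E_j)\xi\rangle$. By Lemma \ref{LemCore}, $u^*\msD$ is a core for $E_j'$. This proves the assertion on $E_j'$.

Since $c/\hbar_j\in\N+\N h$ as well, the same computation gives $\langle \wt E_j'\eta,\xi\rangle=\langle\eta,\wt p(G,\wt G,\wt E_j)\xi\rangle$. Now $\msS$ is invariant under $E_j'$, so $\xi$ lies in the domain of every positive power of $E_j'$, in particular of $\wt E_j'$. Density of $u^*\msD$ finishes the proof.
\end{proof}

\subsection{The braid move}

\begin{Prop}\label{PropBraid}
Let $I=\{1,2\}$ be admissible, and let $m$ be the order of $s_1s_2$. Then the words $\mbi=(1,2,1,\dots)$ and $\mbj=(2,1,2,\dots)$ of length $m$ are equivalent.
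\end{Prop}
\begin{proof}
By duality we assume $\hbar_1,\hbar_2\le1$. If $m$ is odd, then $\hbar_1=\hbar_2$ by Lemma \ref{LemRankTwo}. So in all cases $\hbar_{i_m}=\hbar_2$ and $\beta_m=\alpha_2$. Put $Z=E_{i_m}(\Xb^{(m-1)})$. We first show that
\begin{equation}\label{EqLast}
Z=\lambda E_2\qquad\text{for some }\lambda>0 .
\end{equation}

Assume that $\hbar_1,\hbar_2$ are irrational, and let $\msS=\msD(\Xb^{(0)},S_1,\dots,S_m)$. By induction on $r$, using Lemma \ref{LemPoly}, \eqref{EqDual} and \eqref{EqRotE}, the operators $E_k(\Yb^{(r)})$ and $\wt E_k(\Yb^{(r)})$ act on $\msS$ as homogeneous finite sums
\begin{equation}\label{EqFiniteSum}
\sum_{\mu\in\R^m}\epsilon^{\mu\cdot\sigma}P_\mu\,S_1^{\mu_1}\cdots S_m^{\mu_m}.
\end{equation}
Here the $P_\mu$ are polynomials in $E_1,E_2,\wt E_1,\wt E_2$ which do not depend on $\epsilon$ or $\sigma$.

Consider \eqref{EqFiniteSum} for $Z_\epsilon=E_{i_m}(\Yb^{(m-1)})$. Choose $\sigma$ in \eqref{EqCone} such that $\mu\cdot\sigma\ne0$ for the finitely many $\mu\neq0$ which occur. For $\xi\in\msS$ we then have a finite sum $Z_\epsilon\xi=\sum_\kappa\epsilon^\kappa\xi_\kappa$ with $\xi_0=P_0\xi$, and
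\[
\xi=(1+Z_\epsilon)^{-1}\Big(\xi+\sum_\kappa\epsilon^\kappa\xi_\kappa\Big).
\]
By Lemma \ref{LemApprox}, $(1+Z_\epsilon)^{-1}$ tends strongly to the injective operator $(1+Z)^{-1}$. Looking at the lowest power of $\epsilon$, we see that $\xi_\kappa=0$ for $\kappa<0$. In the limit $\xi=(1+Z)^{-1}(\xi+\xi_0)$, so $Z=P_0$ on $\msS$.

The polynomial $P_0$ is homogeneous of degree $\alpha_2$, and its variables have degrees $\alpha_1,\alpha_2,\alpha_1/\hbar_1,\alpha_2/\hbar_2$. As $\hbar_2<1$, it is a multiple of $E_2$. Since $\msS$ is a core for $E_2$, this proves \eqref{EqLast} for irrational parameters.

The cases (iii) of Lemma \ref{LemRankTwo} are irrational. Every other datum under consideration is a limit of irrational ones with the same $m$ and with $\hbar_1,\hbar_2<1$. In the regular representation of the quantum torus on $L^2(\R^m)$, the $X_a$ depend continuously on the datum. By Lemmas \ref{LemLimit} and \ref{LemLocal}, so do $Z$ and $E_2$. Hence $Z^{\ii t}E_2^{-\ii t}$ remains scalar in the limit, and \eqref{EqLast} holds in general.

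Now put $X=\lambda^{-1}X_m^{(m-1)}$. By \eqref{EqLast} we have $E_2=X\boxplus Y$, where $Y$ collects the remaining summands, if any. Both have degree $\alpha_2$, and $\{Y,X\}=\hbar_2$. By Lemma \ref{LemLocal}, $X$ is affiliated with the algebra generated by $X_2^{(1)},\dots,X_m^{(1)}$. Since $E_1=(X_{m+1}^{(1)})^{-1}$, we have for $2\le a\le m$
\[
\{E_1,X_a^{(1)}\}=-\tfrac12(\alpha_1,\alpha_{i_a})=\tfrac12(\alpha_1,\deg X_a^{(1)}).
\]
So $\Ad E_1^{\ii t}$ acts on that algebra through $\gamma$, and $\{E_1,X\}=(\alpha_1,\alpha_2)/2$. We have found a splitting at $2$.

Lemma \ref{LemAbsorb} gives $(k,\mbi)\sim\mbi$ for $k=1,2$, and by symmetry $(k,\mbj)\sim\mbj$. Reversal preserves the set $\{\mbi,\mbj\}$, so both words also absorb letters on the right. Therefore $\mbi\sim(\mbj,\mbi)\sim\mbj$. Both words are integrable by Theorem \ref{TheoInt}, so they are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoExch}]
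Equivalence is compatible with concatenation, so the first assertion follows from Proposition \ref{PropBraid} and Matsumoto's theorem. As $w_0$ has a reduced word beginning with any given letter, its reduced words are fully exchangeable.

A word with $i_a=i_{a+1}$ is not integrable. Indeed, by \eqref{EqSum}, conjugation by $F_{\hbar_{i_a}}(X_{a+1}\star X_a^{-1})$ moves $L(N(\mbi))$ into the proper subalgebra generated by the $X_b$ with $b\neq a+1$. Any non-reduced word can be brought into this form by braid moves. Together with Theorem \ref{TheoInt}, this shows that the integrable words are the reduced ones.

Finally, let $\mbi$ be reduced and not represent $w_0$. Then some $(k,\mbi)$ is reduced, hence integrable. So $\mbi$ is not equivalent to a word beginning with $k$.
\end{proof}

\section{Necessity of admissibility}\label{SecObs}

Let $(M,\Delta)$ be a positive quantum Borel group satisfying (R). The family $(\Delta_k(E_j))_j$ has the splitting $X=E_k\otimes1$, $Y=K_k\otimes E_k$ at $k$. Faithful normal representations of $M$ become unitarily equivalent after a sufficiently large amplification. We may therefore assume that, on one Hilbert space, the family $(E_j)$ has a splitting
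\begin{equation}\label{EqSplitAll}
E_k=X_k\boxplus Y_k\qquad\text{at every }k\in I.
\end{equation}
Amplification preserves (D). No relation between the different $X_k$ is assumed.

\subsection{The arithmetic condition}

\begin{Prop}\label{PropArith}
Suppose the pair $(E_1,E_2)$ has splittings at $1$ and at $2$, and a common invariant dense domain $\msD$. Then $c=-(\alpha_1,\alpha_2)$ lies in $\N+\N\hbar_1$.
\end{Prop}
\begin{proof}
Write $h=\hbar_1$ and $F=F_h$. Take positive operators $a,b$ on another Hilbert space with $\{a,b\}=-c/2$, and put
\[
A=E_1\otimes a,\quad X=X_1\otimes a,\quad Y=Y_1\otimes a,\qquad B=E_2\otimes b,\quad \hat X=X_2\otimes b .
\]
Then $A=X\boxplus Y$, $\{Y,X\}=h$, $\{B,X\}=0$ and $\{A,\hat X\}=-c$.

The unitary $J=\exp(-\ii(\log X)^2/4\pi h)$ commutes with $X$ and $B$, and satisfies $J(Y\star X^{-1})J^*=Y$. Put $w=JF(Y\star X^{-1})=F(Y)J$. Then $wAw^*=X$ by \eqref{EqSum}, and $wBw^*=F(Y)BF(Y)^*$. For $s=e^{-2\pi ht}$ we have $F(sA)=F(sY)F(sX)$ and $sY=X^{\ii t}YX^{-\ii t}$. Consequently
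\[
B_s:=F(sA)BF(sA)^*=X^{\ii t}F(Y)BF(Y)^*X^{-\ii t}=wA^{\ii t}BA^{-\ii t}w^* .
\]
Insert the splitting of $B$ on the right, and use $A^{\ii t}\hat XA^{-\ii t}=s^{c/h}\hat X$. This gives
\[
B_s=s^{c/h}R\boxplus R_s,\qquad \{R_s,R\}=\hbar_2,
\]
where $R=w\hat Xw^*$ does not depend on $s$.

Let $g(z)=e^{-z^2}$ and $C=g(\log R+\pi\ii\hbar_2)$. Continuing $R_s^{\ii z}CR_s^{-\ii z}$ analytically to $z=-\ii/2$ shows that $C$ preserves the domain of $R_s^{1/2}$, and that $R_s^{1/2}C=g(\log R)R_s^{1/2}$ there. For $\zeta$ in the domain of $B_s$ we thus have
\[
\langle B_s\zeta,C\zeta\rangle=s^{c/h}\langle\zeta,RC\zeta\rangle+\langle R_s^{1/2}\zeta,g(\log R)R_s^{1/2}\zeta\rangle ,
\]
and the last term is real.

The operator $RC$ is bounded, and it is not self-adjoint because $R$ has spectrum $[0,\infty)$. Choose $\xi$ in the algebraic tensor product of $\msD$ and $\msD(a,b)$ with $\Imm\langle\xi,RC\xi\rangle\neq0$. Taking $\zeta=F(sA)\xi$, we get
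\[
\Imm\langle F(sA)B\xi,CF(sA)\xi\rangle=s^{c/h}\big(\Imm\langle\xi,RC\xi\rangle+o(1)\big),\qquad s\to0 .
\]
Both $\xi$ and $B\xi$ lie in the domain of every positive power of $A$. By \eqref{EqAsymp}, the left hand side has an asymptotic expansion to all orders in terms $s^\lambda(\log s)^k$ with $\lambda\in\N+\N/h$. Hence $c/h\in\N+\N/h$.
\end{proof}

\subsection{Excluding indefinite forms}

The next proof follows the idea of the virial theorem: a commutator with a Hamiltonian has expectation zero in a ground state. We use only bounded functions of the operators, so no common domain is required.

\begin{Prop}\label{PropVirial}
If there are splittings \eqref{EqSplitAll}, then $(\nu,\nu)\ge0$ for every $\nu=\sum n_i\alpha_i$ with all $n_i\ge0$.
\end{Prop}
\begin{proof}
Discard the indices with $n_i=0$. For $0<\epsilon\le1/2$ the function
\[
f(r)=\tanh(\epsilon\log r)=1-2(1+r^{2\epsilon})^{-1}
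\]
is operator monotone. Put $e_i=f(E_i)$ and $x_i=f(X_i)$, so that $x_i\le e_i$.

Let $\theta^j_t=\Ad X_j^{-\ii t}$. For $i\ne j$ we have $\theta_t^j(E_i)=e^{\pi t(\alpha_i,\alpha_j)}E_i$. For $t\ge0$ we have, as forms,
\[
E_i\le\theta^i_t(E_i)=X_i\boxplus e^{\pi t(\alpha_i,\alpha_i)}Y_i\le e^{\pi t(\alpha_i,\alpha_i)}E_i .
\]
Hence $0\le\theta_t^i(e_i)-e_i\le\epsilon\pi t(\alpha_i,\alpha_i)$. Let $C_{ij}$ be a weak limit point of $(\theta_t^j(e_i)-e_i)/\epsilon t$ as $t\downarrow0$. Then
\begin{equation}\label{EqCij}
C_{ij}=\pi(\alpha_i,\alpha_j)(1-e_i^2)\quad(i\ne j),\qquad 0\le C_{ii}\le\pi(\alpha_i,\alpha_i),
\end{equation}
and $\theta_t^j(e_i)-e_i=\epsilon\int_0^t\theta^j_s(C_{ij})\,ds$. The last identity can be rewritten as
\begin{equation}\label{EqComm}
[e_i,X_j^{\ii\epsilon t}]=\epsilon^2\int_0^tX_j^{\ii\epsilon(t-s)}C_{ij}X_j^{\ii\epsilon s}\,ds .
\end{equation}

Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $g=-2+\chi\cdot(2+\tanh-\tanh^2)$. Then $g\le\tanh-\tanh^2$, $g(0)=0$ and $g'(0)=1$. Moreover $g(v)=-2+\int\hat g(t)e^{\ii tv}dt$ for a Schwartz function $\hat g$, with $\int t\hat g(t)\,dt=-\ii$. Put $y_i=g(\epsilon\log X_i)$ and
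\begin{equation}\label{EqHam}
H=\sum_in_i(e_i-y_i)\ \ge\ \sum_in_i\big((e_i-x_i)+x_i^2\big)\ \ge\ 0 .
\end{equation}

As $\epsilon\to0$, $H$ tends strongly to $0$, so the bottom $\lambda_\epsilon$ of its spectrum tends to $0$. Choose unit vectors $\xi=\xi_\epsilon$ with $\|(H-\lambda_\epsilon)\xi\|\le\epsilon^3$. The summands on the right of \eqref{EqHam} are non-negative and uniformly bounded, so $x_i\xi\to0$ and $(e_i-x_i)\xi\to0$. It follows that $e_i\xi\to0$. Since $|e^{\ii tv}-1|\le C_t|\tanh v|$, we also get $X_j^{\ii\epsilon t}\xi-\xi\to0$ for every $t$. By \eqref{EqComm} and dominated convergence,
\[
\epsilon^{-2}\langle\xi,[e_i,y_j]\xi\rangle=-\ii\langle\xi,C_{ij}\xi\rangle+o(1),
\]
with the inner product linear in its second variable.

On the other hand, $\sum_{i,j}n_in_j[e_i,y_j]=[H,\sum_in_ie_i]$ has expectation $O(\epsilon^3)$ in $\xi$. Thus $\sum_{i,j}n_in_j\langle\xi,C_{ij}\xi\rangle\to0$. By \eqref{EqCij}, this sum is at most $\pi(\nu,\nu)+o(1)$.
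\end{proof}

\subsection{Excluding degenerate forms}

Let $\tau$ be the scaling group of $(M,\Delta)$, let $\sigma,\sigma'$ be the modular groups of the left and right Haar weights, and let $\delta$ be the modular element. By \cite{KV00,KV03},
\begin{equation}\label{EqKV}
\Delta\tau_t=(\sigma_t\otimes\sigma'_{-t})\Delta,\qquad \sigma'_t=\Ad\delta^{\ii t}\circ\sigma_t,\qquad \Delta(\delta)=\delta\otimes\delta,
\end{equation}
and $\Delta(z)=z\otimes1$ only for scalar $z$. By the Stone--von Neumann theorem, $E_i$ and $K_i$ generate a copy of the positive quantum $ax+b$-group. The scaling group of $M$ restricts to that of this copy \cite{BV05}. As in \cite[Section 8.4]{DJM26}, and without using (R), this gives
\begin{equation}\label{EqTau}
\tau_t(K_i)=K_i,\qquad \tau_t(E_i)=\mu_i^tE_i,\qquad \mu_i=e^{-2\pi(1+\hbar_i)} .
\end{equation}

\begin{Prop}\label{PropRadical}
Under \textup{(R)}, no $\nu=\sum n_i\alpha_i\neq0$ with all $n_i\ge0$ lies in the radical of the form.
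\end{Prop}
\begin{proof}
We use the following observation twice. Suppose automorphisms $\phi,\psi$ of $M$ send $K_i$ to multiples of itself, and $(\phi\otimes\psi)\Delta(E_i)=\mu\Delta(E_i)$. Then
\begin{equation}\label{EqCompare}
\phi(E_i)=\mu E_i,\qquad \phi(K_i)\otimes\psi(E_i)=\mu K_i\otimes E_i .
\end{equation}
Indeed, conjugation by $1\otimes K_i^{\ii t}$ multiplies the second summand on both sides by an arbitrary positive factor, and Lemma \ref{LemLimit} then separates the summands.

Apply the first identity of \eqref{EqKV}, with $t=1$, to $K_i$. It gives $\sigma_1(K_i)=\sigma'_1(K_i)=\lambda_iK_i$ for some $\lambda_i>0$. Applied to $E_i$, it gives $\sigma_1(E_i)=\mu_iE_i$ and $\sigma_1'(E_i)=\lambda_i\mu_i^{-1}E_i$, by \eqref{EqCompare}. So the unitary $g=\delta^{\ii}$ commutes with all $K_i$, and
\[
gE_ig^*=\chi_iE_i,\qquad \chi_i=\lambda_i\mu_i^{-2}.
\]
The unitaries $\prod_iK_i^{\ii tn_i}$ are central, hence fixed by $\sigma_1$. Thus $\prod_i\lambda_i^{n_i}=1$, and
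\begin{equation}\label{EqAnomaly}
\prod_i\chi_i^{n_i}=\prod_i\mu_i^{-2n_i}\neq1 .
\end{equation}

On the generators one checks that $(\id\otimes\Delta)\Delta_i=(\Delta_i\otimes\id)\Delta$. So $z=\Delta_i(g)(1\otimes g^*)$ satisfies $(\id\otimes\Delta)z=z\otimes1$, and hence $\Delta_i(g)=g_i\otimes g$ for a unitary $g_i\in M$. Then $g_i$ commutes with all $K_j$, and $g_iE_ig_i^*=\chi_iE_i$ by \eqref{EqCompare}.

Conjugation by $(K_i\star E_i^{-1})^{\ii s}\otimes1$ multiplies both $\Delta_i(K_j)$ and $\Delta_i(E_j)$ by $e^{\pi s(\alpha_i,\alpha_j)}$, and it multiplies $\Delta_i(g)$ by $\chi_i^{\ii s}$. It therefore induces an automorphism $\rho^i_s$ of $M$ which multiplies $K_j$, $E_j$ and $g$ by these same factors. The product $\prod_i\rho^i_{sn_i}$ fixes all generators, so it fixes $g$. Hence $\prod_i\chi_i^{\ii sn_i}=1$ for all $s$, contradicting \eqref{EqAnomaly}.
\end{proof}

\subsection{Proofs of Theorems \ref{TheoB} and \ref{TheoMain}}

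\begin{proof}[Proof of Theorem \ref{TheoB}]
Assume (R). Since $(\alpha_i,\alpha_j)\le0$ for $i\neq j$, replacing the coefficients of a vector $\nu$ by their absolute values does not increase $(\nu,\nu)$. So the form is positive semidefinite by Proposition \ref{PropVirial}. As it is not positive definite, it has a non-zero null vector with non-negative coefficients. This vector lies in the radical, contradicting Proposition \ref{PropRadical}.

It remains to deduce (R) from the assumption that the $E_j,K_j^{\pm1}$ generate the reduced C$^*$-algebra $A$. By \cite{Wor95}, this means that they are affiliated with $A$, and that a non-degenerate representation $\pi$ of $A$ is a morphism into a given non-degenerate C$^*$-algebra of operators as soon as the $\pi(E_j),\pi(K_j^{\pm1})$ are affiliated with that algebra.

Fix $i$ and put $\phi_t=\tau_t\circ\Ad K_i^{\ii(1+1/\hbar_i)t}$. By \eqref{EqTau}, $\phi_t(K_j)=K_j$ and $\phi_t(E_j)=e^{-\kappa_jt}E_j$, where
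\[
\kappa_j=2\pi(1+\hbar_j)-\pi(1+1/\hbar_i)(\alpha_i,\alpha_j).
\]
So $\kappa_i=0$, and $\kappa_j>0$ for $j\ne i$. The representation $\pi=\int^\oplus_{[0,\infty)}\phi_t\,dt$ thus sends the generators to operators affiliated with $C([0,\infty])\otimes A$, and is a morphism into that algebra.

The multiplicative unitary $W$, which satisfies $\Delta(z)=W^*(1\otimes z)W$, is a multiplier of $A\otimes\mathcal K$, with $\mathcal K$ the compact operators. Hence $W_t=(\phi_t\otimes\id)W$ converges strictly to a unitary $W_\infty$ as $t\to\infty$. We have
\[
W_t^*(1\otimes K_j)W_t=K_j\otimes K_j,\qquad W_t^*(1\otimes E_j)W_t=e^{-\kappa_jt}E_j\otimes1\boxplus K_j\otimes E_j .
\]
By Lemma \ref{LemLimit}, $\Delta_i(z)=W_\infty^*(1\otimes z)W_\infty$ is as required in (R).
\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)} in Theorem \ref{TheoMain}]
Let $i\ne j$. By (D) and \eqref{EqSplitAll}, Proposition \ref{PropArith} applies to $(E_i,E_j)$. By \eqref{EqDual} it also applies to $(E_i,E_j^{1/\hbar_j})$, with $\alpha_j$ replaced by $\alpha_j^\vee$. This gives \eqref{EqArith}. In particular $(\alpha_i,\alpha_j)\le0$, so the form is positive definite by Theorem \ref{TheoB}.
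\end{proof}

\section{Outlook}

The following questions are not settled here.
\begin{enumerate}
\item Are (R) and (D) automatic for a positive quantum Borel group? For non-positive off-diagonal entries, the proof of Theorem \ref{TheoB} reduces (R) to the convergence of the unitaries $W_t$, which we obtained only from generation in the C$^*$-sense.
\item For admissible data, all integrable and fully exchangeable words give the same quantum group. We have not shown that every quantum group as in Theorem \ref{TheoMain}(a) is isomorphic to it.
\item Over a non-admissible datum, Theorem \ref{TheoInt} gives a sufficient condition for integrability. We do not have a necessary and sufficient one.
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{LemCore}}\label{SecApp}

Let $\{A,B\}=h\in(0,1)$, and let $\xi$ be in the domain of $A\boxplus B$. By \eqref{EqSum}, $\xi=F_h(C)^*\eta$ with $C=A\star B^{-1}$ and $\eta$ in the domain of $B$. Then
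\[
B^{\ii t}\xi=F_h(e^{-2\pi ht}C)^{-1}B^{\ii t}\eta .
\]
The function $1/F_h(e^z)$ is holomorphic and bounded on $0\le\Imm z\le\theta$ for each $\theta<\pi(1+h)$; see \cite[Appendix A]{DCSSV25} for its poles and asymptotics. As $2\pi h<\pi(1+h)$, the right hand side extends analytically to the strip $-1\le\Imm t\le0$. So $\xi$ is in the domain of $B$. The second formula in \eqref{EqSum} shows in the same way that $\xi$ is in the domain of $A$. By induction, the domain of $B_1\boxplus\dots\boxplus B_n$ is the intersection of the domains of the $B_a$.

Let $X(v)$ denote the monomial with exponent vector $v$, and let $(g_k)$ be an approximate identity of Gaussians. For $\xi$ in this intersection, put $\xi_k=\int g_k(v)X(v)^{\ii}\xi\,dv$. Since $g_k$ is entire with Gaussian decay, $\xi_k\in\msD(\Xb)$. Moreover $\xi_k\to\xi$, and
\[
B_a\xi_k=\int g_k(v)\,e^{2\pi\{B_a,X(v)\}}X(v)^{\ii}B_a\xi\,dv\longrightarrow B_a\xi
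\]
for every $a$. So $\msD(\Xb)$ is a core.\qed

\end{document}
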